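# Cutoff and Limit Profiles for Descent Operator Chains on Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Schur basis of the symmetric functions, the Markov chains built from descent operators are the walks that repeatedly tensor with a representation of $\mathfrak S_n$. We determine their total variation distance from Plancherel measure. Uniformly over all irreducible representations and all times $t\ge2$, this distance is asymptotic to the distance between two Gaussians, whose means differ by an explicit vector of character ratios. In particular all these walks have cutoff, at a time that depends only on the character ratios of a transposition and a 3-cycle. The theorem extends to products of different representations and to mixtures, and it gives the limit profile of the restriction-then-induction chains. The proof rests on character estimates that lose only a subexponential factor in the number of points moved.

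## 1 Introduction

Diaconis, Pang and Ram [DPR] and Pang [P] build Markov chains from the product and coproduct of a combinatorial Hopf algebra. The algebra supplies the eigenvalues, the stationary distribution and often the eigenfunctions. Turning these into a convergence rate is a separate problem.

This paper treats that problem for the symmetric functions with the Schur basis. The states are then the irreducible representations of $\mathfrak S_n$. One step tensors with a fixed representation and picks a constituent, weighted by the dimension of its isotypic component. The stationary distribution is Plancherel measure. These chains were introduced by Fulman [F1]; see [BDLT] for other groups.

They are dual to the walks on $\mathfrak S_n$ generated by a conjugacy class, whose cutoffs and limit profiles have been studied in great generality [DS, BŞ, OTT, T2]. Much less is known for the tensor product chains. Fulman [F2] proved total variation cutoff at $\frac12n\log n$ for the $n$-dimensional permutation representation. Schur–Weyl measures, whose characters are exactly multiplicative, are also tractable [Bi, OW]. We know of no earlier cutoff theorem for a general irreducible representation, and of no limit profile even for Fulman's chain. The two examples below supply both. Write $\Phi$ for the standard normal distribution function, and $\mathrm{TV}(t)$ for the total variation distance after $t$ steps from the worst starting state.

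**Example 1.1 (Tensoring with an irreducible).** Tensor repeatedly with the irreducible indexed by $\mu\vdash n$, and let $r_k$ be its character ratio at a $k$-cycle. As $n\to\infty$, *uniformly over all $\mu$ and all $t\ge2$*,
$$\mathrm{TV}(t)=2\Phi\Big(\tfrac12\sqrt{V(t)}\Big)-1+o(1),\qquad V(t)=\sum_{k=2}^n\frac{n(n-1)\cdots(n-k+1)}{k}\,r_k^{2t}.$$
Put $\omega=\max(|r_2|^{1/2},|r_3|^{1/3})$. For $\mu$ of dimension greater than one, there is cutoff at time $\log n/(2\log(1/\omega))$, with window $O(1+1/\log(1/\omega))$.

**Example 1.2 (Restriction-then-induction).** Restrict to $\mathfrak S_{n-1}$ and induce back. This is Fulman's chain, and it is the chain that [P] attaches to the top-to-random operator. At time $\frac12n\log n+cn$, the distance tends to $1$ if $c\le0$. If $c>0$ it tends to
$$2\Phi\Big(\tfrac12\sqrt{-\log(1-e^{-2c})-e^{-2c}}\Big)-1 .$$
So the profile reaches $1$ at a finite point of the window. This parallels the transition for spiked random matrices [BBP, OMH]. Theorem 6.1 treats every Young subgroup.

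The difficulty lies in the upper bound. A character ratio gets raised to a power that can be as large as $n\log n$, and Example 1.2 shows that cycles of every length contribute. The bounds of [FŚ, RŚ, T1, T3] carry a factor $C^m$ for a permutation moving $m$ points. We can afford only $e^{o(m)}$ over the whole walk.

Several ingredients come from earlier work. Approximate multiplicativity of characters on fixed permutations, and its expression through cumulants, are due to Biane [Bi] and Śniady [Ś]. The use of Naruse's formula to separate the fixed points of a permutation from its other cycles comes from [OTT, T1]. The passage from a second moment to the law of a likelihood ratio follows the pattern of small subgraph conditioning [J].

Section 2 fixes notation and records the results we quote. Section 3 states the main theorem and deduces cutoff. Section 4 proves the character estimates, and Section 5 uses them to prove the main theorem. Section 6 returns to Example 1.2.

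Here are three further instances of Theorem 3.2.

**Two rows against one hook.** For $\mu=(\frac n2,\frac n2)$, the profile at time $\log_2n+c$ is $2\Phi(2^{-c}/\sqrt8)-1$. The self-conjugate hook has the same dimension up to a polynomial factor, but it has $r_2=0$ and mixes sooner. Its profile at time $\frac34\log_2n+c$ is $2\Phi(4^{-c}/\sqrt{12})-1$.

**A long first row.** Suppose $\mu_1=n-d$ with $1\le d=o(n/\log n)$. Whatever the other rows are, the profile at time $\frac nd(\frac12\log n+c)$ is that of Example 1.2.

**A single Kronecker product.** Suppose $\lambda$ and $\mu$ have $O(\sqrt n)$ rows and columns. The distance from $\lambda\otimes\mu$ to Plancherel measure is $2\Phi\big(n|r_2(\lambda)r_2(\mu)|/\sqrt8\big)-1+o(1)$. This answers, in total variation, a question in [RŚ, Problem 2]. For shapes of nearly maximal dimension, Slonim [Sl] has asymptotics for the individual Kronecker coefficients.

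## 2 Background and Notation

Throughout, $n$ is large and $C$ denotes an absolute constant. The notation $\tilde O$ hides a fixed power of $\log n$, and $(n)_m=n(n-1)\cdots(n-m+1)$. For symmetric functions we follow [Mac].

### 2.1 Partitions and characters

For $\mu\vdash n$, let $V^\mu$ be the irreducible representation, $\chi^\mu$ its character, $f^\mu$ its dimension, and $\hat\chi^\mu=\chi^\mu/f^\mu$. Put $L(\mu)=\max(\mu_1,\mu_1')$, so $L(\mu)\ge\sqrt n$.

For each diagonal box $(i,i)$ of $\mu$, put $a_i=\mu_i-i+\frac12$ and $a_i'=\mu_i'-i+\frac12$. These numbers sum to $n$. Define
$$T_k=\sum_i\big(a_i^k-(-a_i')^k\big),\qquad q_k=n^{-k}\sum_i\big(a_i^k+a_i'^k\big).$$
Then $|T_k|\le n^kq_k$, with $T_k=n^kq_k$ for odd $k$. Also $q_1=1$, $q_{k+1}\le q_kL(\mu)/n$ and $q_2^2\le q_3$.

A *type* $\rho=(k_1,\dots,k_l)$ is a multiset of integers $\ge2$, recording the nontrivial cycles of a permutation. We always write $m=\sum k_i$, and $l_k$ for the multiplicity of $k$. There are $N_\rho=(n)_m/z_\rho$ permutations of type $\rho$, where $z_\rho=\prod_kk^{l_k}l_k!$. Put $r_k(\mu)=\hat\chi^\mu((k))$ and $\mathrm{Ch}_\rho=(n)_m\hat\chi^\mu(\rho)$.

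### 2.2 Descent operators on symmetric functions

For a composition $D$ of $n$, the descent operator $m\Delta_D$ of [P] restricts to the Young subgroup $\mathfrak S_D$ and induces back. It is therefore Kronecker multiplication by $h_D$. Since the $h_D$ span, a general descent operator is Kronecker multiplication by an arbitrary symmetric function $F$ of degree $n$. Its matrix on the Schur basis is non-negative exactly when $F$ is Schur-positive.

The rescaling function of [P] is $\lambda\mapsto f^\lambda$. So the chains driven by descent operators are the convex combinations of the matrices
$$K_\mu(\lambda,\nu)=\frac{\langle\chi^\lambda\chi^\mu,\chi^\nu\rangle\,f^\nu}{f^\lambda f^\mu}.$$
These matrices commute, and they preserve Plancherel measure $\pi(\nu)=(f^\nu)^2/n!$. Since $\delta_\lambda=\delta_{(n)}K_\lambda$ and Markov kernels contract total variation, the worst starting state is $(n)$.

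For a tuple $\boldsymbol\mu=(\mu^1,\dots,\mu^t)$ of partitions of $n$, put
$$\pi_{\boldsymbol\mu}=\delta_{(n)}K_{\mu^1}\cdots K_{\mu^t},\qquad\varphi=\prod_j\hat\chi^{\mu^j}.$$
The mean of $\nu\mapsto\hat\chi^\nu(\sigma)$ under $\pi_{\boldsymbol\mu}$ is $\varphi(\sigma)$. The eigenfunctions $Y_\rho(\nu)=\sqrt{N_\rho}\,\hat\chi^\nu(\rho)$ form an orthonormal basis of $L^2(\pi)$. Hence
$$\frac{\pi_{\boldsymbol\mu}}{\pi}=\sum_\rho c_\rho Y_\rho,\qquad c_\rho=\sqrt{N_\rho}\,\varphi(\rho),\tag{2.1}$$
where $c_\rho=0$ if $m>n$. For single cycles we write $X_k=Y_{(k)}$ and
$$v_k=c_{(k)}=\sqrt{(n)_k/k}\ \prod_jr_k(\mu^j).$$

### 2.3 Kerov's central limit theorem

Let $\xi=(\xi_2,\xi_3,\dots)$ be independent standard normal variables, and let $\mathrm{He}_l$ be the monic Hermite polynomials. Under $\pi$, any finitely many of the $Y_\rho$ converge jointly in law to the variables $\prod_k\mathrm{He}_{l_k}(\xi_k)/\sqrt{l_k!}$ [K1, H, IO]. For $w\in\ell^2$, the Hermite generating function gives
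$$\sum_\rho\prod_k\frac{w_k^{l_k}\,\mathrm{He}_{l_k}(\xi_k)}{l_k!}=\exp\big(\langle w,\xi\rangle-\tfrac12\|w\|^2\big)\quad\text{in }L^2.\tag{2.2}$$

### 2.4 Three formulae

The first is Frobenius's formula for one cycle, in the form of [IO, §3]:
$$\mathrm{Ch}_k=-\frac1k[u^{k+1}]\prod_{i=1}^k\big(1-(i-\tfrac12)u\big)\,\exp\Big(\sum_{j\ge1}\frac{T_ju^j}{j}\big(1-(1-ku)^{-j}\big)\Big).\tag{2.3}$$
In particular $\mathrm{Ch}_2=T_2$.

For the second, let $H(z)$ be the reciprocal of the Cauchy transform of the transition measure of $\mu$. Then $z-H(z)$ is $n$ times the Cauchy transform of a probability measure on the contents of the removable boxes [K2]. So
$$|H(z)-z|\le n/\operatorname{dist}\big(z,[-L(\mu),L(\mu)]\big).$$
Put $F_k(z)=H(z)H(z-1)\cdots H(z-k+1)$. Rattan and Śniady [RŚ, Th. 5] proved
$$\mathrm{Ch}_\rho=\oint\!\cdots\!\oint\prod_{i<j}(1+f_{ij})\prod_{i=1}^l\frac{-F_{k_i}(z_i)\,dz_i}{2\pi\mathrm i\,k_i},\qquad f_{ij}=\frac{k_ik_j}{(z_i-z_j-k_i)(z_i-z_j+k_j)}.\tag{2.4}$$
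The contours are circles $|z_i|=R_i$. Any radii with $R_1>L(\mu)+m$ and $R_j-R_i>\max(k_i,k_j)$ for $i<j$ may be used.

The third is Naruse's formula [MPP]. For $\nu\vdash m$ contained in $\mu$,
$$\frac{f^{\mu/\nu}}{f^\mu}=\frac1{(n)_m}\sum_E\prod_{\square\in E}\operatorname{hook}_\mu(\square).\tag{2.5}$$
The sum is over the excited diagrams $E$ of $\nu$ in $\mu$. Each arises by moving every box $(i,j)$ of $\nu$ to a box $(i+e,j+e)$ of $\mu$, where $e=e(i,j)\ge0$ weakly increases along rows and columns.

## 3 The Limit Profile

**Definition 3.1.** A partition $\mu\vdash n$ is *compact* if $L(\mu)<n^{0.72}$. A tuple is *admissible* if its number of compact entries is not exactly one.

Every tuple $(\mu,\dots,\mu)$ of length at least two is admissible.

**Theorem 3.2 (Limit profile of tensor product chains).** *Let $\boldsymbol\mu$ be a random admissible tuple of partitions of $n$, of any length and with any law. Let $v=v(\boldsymbol\mu)$, and let $\xi$ be independent of $\boldsymbol\mu$.*

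(i) *As $n\to\infty$, uniformly over all such laws,*
$$\big\|\mathbb E\,\pi_{\boldsymbol\mu}-\pi\big\|_{TV}=\big\|\mathrm{Law}(\xi+v)-\mathrm{Law}(\xi)\big\|_{TV}+o(1).$$
*For a non-random tuple, the right side is $2\Phi(\|v\|/2)-1+o(1)$.*

(ii) *If each $v_k$ converges in probability to a constant $w_k\in[-\infty,\infty]$, then the distance tends to $2\Phi(\|w\|/2)-1$.*

The proof is in Section 5. A constant tuple gives the formula of Example 1.1. Independent entries give every descent operator chain that puts no weight on compact partitions. The three instances in the introduction follow from part (ii), with $r_k$ evaluated by Lemmas 4.1 and 4.4.

*Remark.* Some hypothesis is needed. A single Plancherel-distributed entry is exactly stationary, yet $\xi+v$ is then far from $\xi$ in law. We have not optimised the exponent $0.72$, and the proof gives no rate for the $o(1)$.

All cycle lengths enter the profile, but two of them locate the mixing time.

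**Corollary 3.3 (Cutoff).** *For every $\varepsilon>0$ there are $A$ and $c$ such that the following hold for large $n$.*

(i) *For every random admissible tuple, with $U=\max(|v_2|,|v_3|)$,*
$$\mathbb P(U>A)-\varepsilon\le\|\mathbb E\,\pi_{\boldsymbol\mu}-\pi\|_{TV}\le\mathbb P(U>1/A)+\varepsilon.$$

(ii) *For every chain $K_\mu$ and every $t\ge2$, we have $\mathrm{TV}(t)\ge1-\varepsilon$ if $\sqrt n\,\omega^t\ge e^c$, and $\mathrm{TV}(t)\le\varepsilon$ if $\sqrt n\,\omega^t\le e^{-c}$.*

*Proof.* For the lower bound in (i), use Theorem 3.2(i) and test whether coordinate 2 or 3 exceeds $A/2$ in absolute value.

For the upper bound, Proposition 5.3(i) and (iii) below show that $\|v\|\to0$ along any sequence of admissible tuples with $n\to\infty$ and $U\to0$. So for large $A$ and $n$, the condition $U\le1/A$ forces $\|\pi_{\boldsymbol\mu}-\pi\|_{TV}\le\varepsilon$. Now use convexity.

For (ii), put $y=\sqrt n\,\omega^t$. Then $\frac12\min(y^2,y^3)\le U\le\max(y^2,y^3)$, and (i) applies. ∎

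## 4 Character Estimates

Sections 4.1 and 4.2 treat permutations that move few points, and they keep the cancellation between rows and columns. Section 4.3 gives up this cancellation but covers all permutations. Section 4.4 treats representations close to the trivial one, of which a tuple may contain very many.

From now on $Q=(\log n)^{20}$. In Sections 4.1 and 4.2, $S$ is any number with $\max(L(\mu),n^{0.7})\le S\le n$.

### 4.1 One cycle

**Lemma 4.1.** *If $3\le k\le S/Q^2$, then $|\mathrm{Ch}_k-T_k|\le CQ^4e^{5k/Q}n^2S^{k-3}$.*

*Proof.* Write the function in (2.3) as $\Pi e^A$, where $\Pi$ is the polynomial factor. Split $A=A_1+A_2$ with $A_1=-k\sum_jT_ju^{j+1}$.

On the circle $|u|^{-1}=(1+1/Q)S$ we have $|T_ju^j|\le(n/S)(1+1/Q)^{-j}$ and $|ku|\le Q^{-2}$. Hence
$$|A_2|\le\frac{CQ^2k^2n}{S^3},\qquad|A|\le\frac{CQkn}{S^2}\le\frac kQ,\qquad|\Pi|\le e^{k/Q},\qquad|\Pi-1|\le\frac{k^2}Se^{k/Q}.$$
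Since $S\le n$, this gives
$$|\Pi e^A-\Pi-A_1|=|\Pi(e^A-1-A)+(\Pi-1)A+A_2|\le CQ^2k^3e^{2k/Q}n^2S^{-4}.$$
The polynomial $\Pi$ has degree $k$, so it contributes nothing to (2.3), while $A_1$ contributes $T_k$. Cauchy's estimate and $k^2\le2Q^2e^{k/Q}$ finish the proof. ∎

### 4.2 Several cycles

**Proposition 4.2 (Approximate multiplicativity).** *Suppose $m\le S/Q^2$, and put $\eta=2Q^3\sqrt{l/n}$. Then*
$$\Big|\mathrm{Ch}_\rho-\prod_i\mathrm{Ch}_{k_i}\Big|\le\prod_i\big(|\mathrm{Ch}_{k_i}|+\eta\,e^{5k_i/Q}nS^{k_i-1}\big)-\prod_i|\mathrm{Ch}_{k_i}|.$$

*Proof.* Expand $\prod(1+f_{ij})$ in (2.4) as a sum over graphs on $\{1,\dots,l\}$, and group the graphs by their components, as in the Mayer expansion. This writes $\mathrm{Ch}_\rho$ as the sum, over set partitions, of $\prod_{\text{blocks }I}\kappa((k_i)_{i\in I})$. Here $\kappa$ is the integral (2.4) with only connected graphs kept, and $\kappa(k)=\mathrm{Ch}_k$. We claim that for $l\ge2$,
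$$|\kappa(k_1,\dots,k_l)|\le(l-1)!\,Q^{3l}e^{5m/Q}\,nS^{m-l}.\tag{4.1}$$

Cut $[0,m]$ into consecutive intervals of lengths $k_1,\dots,k_l$, with midpoints $t_i$. Put $\Delta=S/(Qm)\ge Q$, and choose the radii $R_i=(1+1/Q)S+\Delta t_i$. On these circles, for $0\le a<m$,
$$|H(z-a)-(z-a)|\le2Qn/S\le S/Q.$$
Therefore
$$|F_k(z)|\le e^{4k/Q}S^k,\qquad|F_k(z)-(z)_k|\le\frac{2Qkn}{S^2}e^{4k/Q}S^k,\qquad|f_{ij}|\le\frac{2k_ik_j}{|z_i-z_j|^2}.$$
The $f_{1j}$ are holomorphic in $|z_1|\le R_1$. So we may replace $F_{k_1}(z_1)$ by $F_{k_1}(z_1)-(z_1)_{k_1}$ without changing the integral.

Comparing midpoint values of convex functions with their integrals gives
$$\sum_{j\ne i}\frac{k_j}{|t_i-t_j|^2}\le\frac4{k_i},\qquad\sum_{j\ne i}\frac{k_j}{|t_i-t_j|}\le2\log n.$$
The first inequality yields $\sum_{i<j}|f_{ij}|\le4l/\Delta^2\le l$. Every connected graph contains a spanning tree, so the sum over connected graphs is at most $e^l\sum_{\text{trees}}\prod_{\text{edges}}|f_{ij}|$ in absolute value.

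Root each tree at $1$ and integrate from the leaves inwards, using
$$\frac1{2\pi}\oint\frac{|dz_i|}{|z_i-z_j|^2}\le\frac1{|R_i-R_j|}.$$
Set aside the factor $e^{4k_i/Q}S^{k_i}$ at each vertex. A vertex $i\ne1$, summed over its possible parents, then contributes at most $4\log n/\Delta$. The root contributes at most $4Qn/S$. Hence
$$|\kappa|\le e^l\,e^{4m/Q}S^m\,\frac{4Qn}S\Big(\frac{4Qm\log n}{S}\Big)^{l-1}.$$
Now $m^{l-1}\le(l-1)!\,Q^{l-1}e^{m/Q}$ gives (4.1).

Finally, fix the union $I$ of the blocks of size at least two. By (4.1), these blocks contribute in total at most
$$\prod_{i\in I}Q^3e^{5k_i/Q}S^{k_i-1}\cdot\sum_\tau n^{\mathrm{cyc}(\tau)},$$
where $\tau$ runs over the derangements of $I$. Since $\mathrm{cyc}(\tau)\le|I|/2$, the last sum is at most
$$(n/l)^{|I|/2}\,l(l+1)\cdots(l+|I|-1)\le(2\sqrt{nl})^{|I|}.$$
Summing over $I\neq\emptyset$ proves the proposition. ∎

### 4.3 Permutations of any support

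**Proposition 4.3 (Character bound with subexponential loss).** *For every $\mu\vdash n$ and every type $\rho$ with $2\le m\le n$,*
$$|\hat\chi^\mu(\rho)|\le\exp\Big(\frac{8m}Q+C\sqrt m\log m\Big)\prod_{i=1}^l\Big(q_{k_i}+2\sqrt m\,\big(Q^2/\sqrt m\big)^{k_i}\Big).$$

*Proof.* Restriction to $\mathfrak S_m$ gives
$$\hat\chi^\mu(\rho)=\sum_{\nu\vdash m,\ \nu\subseteq\mu}\chi^\nu(\rho)\,f^{\mu/\nu}/f^\mu.$$
There are at most $e^{3\sqrt m}$ terms. Fix one, and let $\nu$ have $r\le\sqrt m$ diagonal boxes, with arms $c_i=\nu_i-i$ and legs $c_i'=\nu_i'-i$. Put
$$\zeta=\frac{Q^2n}{\sqrt m},\qquad z_i=\max\big((1+\tfrac1Q)a_i,\zeta\big),\qquad z_i'=\max\big((1+\tfrac1Q)a_i',\zeta\big),\qquad Z=\prod_{i\le r}z_i^{c_i}(z_i')^{c_i'}.$$
We bound $\chi^\nu(\rho)$ by a multiple of $Z^{-1}$, and $f^{\mu/\nu}/f^\mu$ by a multiple of $Z$.

*The character.* Write $F\ll G$ if each coefficient of $F$ in the power sums is at most that of $G$ in absolute value. For any $z>0$, both $h_a$ and $e_a$ are $\ll z^{-a}\exp(\sum_kz^kp_k/k)$. A hook Schur function has the two expansions
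$$s_{(c|c')}=\sum_{a\ge0}(-1)^ah_{c+1+a}e_{c'-a}=\sum_{a\ge0}(-1)^ah_{c-a}e_{c'+1+a}.$$
Using the first if $z_i\ge z_j'$ and the second otherwise,
$$s_{(c_i|c_j')}\ll\frac m\zeta\,z_i^{-c_i}(z_j')^{-c_j'}\exp\Big(\sum_k\big(z_i^k+z_j'^k\big)\frac{p_k}k\Big).$$
Giambelli's formula $s_\nu=\det(s_{(c_i|c_j')})$ now gives
$$|\chi^\nu(\rho)|\le r!\,(m/\zeta)^rZ^{-1}\prod_{j=1}^l\sum_{i\le r}\big(z_i^{k_j}+z_i'^{k_j}\big).\tag{4.2}$$

*The skew dimension.* In (2.5), let the arms, the legs and the diagonal boxes of $\nu$ move independently of one another. This can only increase the sum. Each diagonal box contributes at most $n$, the sum of the diagonal hook lengths of $\mu$.

Consider the $i$th arm. For $1\le u\le c_i$, its box $(i,i+u)$ moves to $(R_u,R_u+u)$, where $i\le R_1\le R_2\le\cdots$. Put $g(y)=\max(1-y,1/Q)$. Since $a_{R_u}\le a_i$, the hook length of the moved box is at most
$$a_{R_u}-u+\mu'_{R_u+u}\le g(u/a_i)\,\big(a_{R_u}+Q\mu'_{R_u+u}\big).$$

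Expand the product of the last brackets over $u$. In each term, every position $u$ records either its row $R_u$ or its column $R_u+u$. The recorded rows weakly increase and the recorded columns strictly increase. These two lists determine the term. Indeed, let $R$ and $R'$ be the next unused row and column at position $u$; then $u$ records its row exactly when $R'>R+u$. So the arm contributes at most $\prod_ug(u/a_i)$ times
$$[y^{c_i}]\prod_{R\ge i}\frac1{1-a_Ry}\prod_{R'}(1+Q\mu'_{R'}y)\le z_i^{c_i}\,e^{(2Q+1)n/\zeta},$$
where we have evaluated at $y=1/z_i$. The legs are symmetric. The $2r$ exponential factors multiply to at most $e^{5m/Q}$.

The factors $g$ compensate for the difference between $n^m$ and $(n)_m$. Put $\beta=g(m/n)$. As $g$ is non-increasing,
$$\prod_{u=1}^{c_i}\frac{g(u/a_i)}\beta\le\exp\Big(a_i\int_0^{m/n}\log\frac{g(y)}\beta\,dy\Big).$$
The arms and legs have $m-r$ boxes, and $\sum(a_i+a_i')\le n$. So the product of all the factors $g$ is at most
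$$\beta^{-r}\exp\Big(n\int_0^{m/n}\log g(y)\,dy\Big)\le Q^r\,e^{2m/Q}\,\frac{(n)_m}{n^m}.$$
For the last step, note that $n\int_0^{m/n}\log(1-y)\,dy\le\log((n)_m/n^m)$. Replacing $1-y$ by $g(y)$ adds at most $n/Q$, and adds nothing unless $m>n/2$. Altogether,
$$f^{\mu/\nu}/f^\mu\le(Qn)^re^{7m/Q}n^{-m}Z.\tag{4.3}$$

Multiply (4.2) and (4.3). We have $r!\,(mQn/\zeta)^r\le m^{2\sqrt m}$, and
$$n^{-k}\sum_{i\le r}(z_i^k+z_i'^k)\le e^{k/Q}q_k+2\sqrt m\,(Q^2/\sqrt m)^k.$$
The proposition follows. ∎

### 4.4 A long first row

**Lemma 4.4.** *Suppose $\mu_1=n-d$ with $d\le n/100$. For every type $\rho$ with $m\le n$,*

(i) $|\hat\chi^\mu(\rho)|\le\exp\big(-md/n+Cd/n+Cmd^2/n^2\big)$;

(ii) $\hat\chi^\mu(\rho)=1-md/n+O(m^3d^2/n^2)$.

*Proof.* Let $\bar\mu$ be $\mu$ without its first row. The hook length formula gives
$$f^\mu\ge e^{-2d/n}\binom ndf^{\bar\mu}.\tag{4.4}$$

(i) The Jacobi–Trudi formula gives $s_\mu=\sum_i(-1)^ih_{n-d+i}\,s_{\bar\mu/(1^i)}$. So $|\chi^\mu(\sigma)|$ is at most $f^{\bar\mu}$ times the number of $\sigma$-invariant sets of size at most $d$.

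Put $n'=\max(n-m,\lceil n/4\rceil)$ and $y=5d/n$, so that $\binom{n'}{a-1}\le y\binom{n'}a$ for $a\le d$. An invariant set consists of some nontrivial cycles and some fixed points. Hence there are at most $\binom{n'}d(1+y^2)^m/(1-y)$ of them. Finally $\binom{n'}d/\binom nd\le(n'/n)^d\le e^{-md/n}$, and (4.4) gives the claim.

(ii) For $m=2$ this follows from $\mathrm{Ch}_2=T_2$. In general, $V^\mu$ embeds in the representation induced from $\mathrm{triv}\otimes V^{\bar\mu}$, which is a sum of subspaces indexed by $d$-sets $A$. Restrict to $\mathfrak S_m$. The sets $A$ that meet $\{1,\dots,m\}$ at most once produce only $V^{(m)}$ and $V^{(m-1,1)}$. By (4.4), all other constituents occupy a fraction $O(m^2d^2/n^2)$ of $V^\mu$.

Let $p$ be the fraction occupied by copies of $V^{(m-1,1)}$. If $\tau\in\mathfrak S_m$ moves $m'$ points, then
$$1-\hat\chi^\mu(\tau)=\frac{pm'}{m-1}+O(m^2d^2/n^2).$$
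Comparing $m'=m$ with $m'=2$ gives the claim. ∎

If instead the first column is long, the same estimates hold after multiplying by the sign character.

## 5 Proof of the Limit Profile

Section 5.1 multiplies the estimates of Section 4 over a tuple. Section 5.2 bounds the tail of (2.1). Section 5.3 shows that $\pi_{\boldsymbol\mu}$ is either close to a Gaussian shift or detected by one fixed test, and completes the proof.

### 5.1 Factorisation over a tuple

Call a tuple *short* if $\prod_j(L(\mu^j)/n)\ge n^{-6}$. In Sections 5.1 and 5.2, $\boldsymbol\mu$ is short and admissible, and all estimates are uniform in $\boldsymbol\mu$. The notation $e^{o(m)}$ stands for $e^{\delta_nm}$, where $\delta_n\to0$ depends only on $n$.

Put $d_j=n-L(\mu^j)$. Call the index $j$ *light* if $d_j\le n/\log^{10}n$, and let $J$ be the set of the other indices. Since the tuple is short, $\sum_jd_j/n\le6\log n$, and so $|J|\le6\log^{11}n$.

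Put $\theta=\exp(-\sum_{j\text{ light}}d_j/n)$. Use Lemma 4.4(ii) for $m\le\log^2n$ and Lemma 4.4(i) for larger $m$. This gives
$$\Big|\prod_{j\text{ light}}\hat\chi^{\mu^j}(\rho)\Big|\le e^{o(m)}\theta^m.\tag{5.1}$$
For fixed $\rho$, the product equals $(1+o(1))\theta^m$ times a power of the sign character.

There are two cases.

- In *Case A*, no entry is compact. Put $\gamma=0.28$ and $m_*=n^{0.71}$.
- In *Case B*, at least two entries are compact. Put $\gamma=0.26$ and $m_*=n^{0.73}$.

For $j\in J$, define
$$\alpha_j=\max\big(L(\mu^j)/n,\ n^{-\gamma}\big),\qquad b_j=\max\big(q_3(\mu^j),\ n^{-0.95}\big).$$
Since $q_3\ge((L-\frac12)/n)^3$, we have
$$q_2(\mu^j)^2\le b_j\le\alpha_j^2\le n^{0.43}b_j.\tag{5.2}$$
Finally, put
$$x=n\theta^2\prod_J\alpha_j^2,\qquad B=n^{3/2}\theta^3\prod_Jb_j,\qquad\Lambda=\max\big(1,\ x^{1/2},\ B^{1/3},\ |v_2|^{1/2}\big)\le\sqrt n.$$
The number $\Lambda$ controls the short cycles, and $x$ controls the long ones. Write $\Lambda_2=\Lambda^2$, and $\Lambda_k=\Lambda^3x^{(k-3)/2}$ for $k\ge3$. Then $\Lambda_k\le\Lambda^k$.

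**Lemma 5.1 (Factorisation).**

(i) *If $m\le m_*$, then $n^{m/2}|\varphi(\rho)|\le e^{o(m)}\prod_i(2+n^{-0.03}\sqrt l)\Lambda_{k_i}$.*

(ii) *For fixed $\rho$, we have $n^{m/2}\big(\varphi(\rho)-\prod_i\varphi((k_i))\big)=o(\Lambda^m)$.*

(iii) *For fixed $k$, we have $v_k=O(\sqrt n\,x^{(k-1)/2})$.*

(iv) *In Case A, $v_k\ge(1-o(1))x^{k/2}/\sqrt k$ for each fixed odd $k\ge3$. In Case B, $x\le n^{-0.04}$. In both cases, $\Lambda=O(1+|v_2|^{1/2}+|v_3|^{1/3})$.*

*Proof.* Define
$$\psi(\rho)=n^{m/2}\theta^m\prod_{j\in J}\frac{\mathrm{Ch}_\rho(\mu^j)}{n^m}.$$
For $m\le m_*$ we have $(n^m/(n)_m)^{|J|}\le e^{o(m)}$. So by (5.1), $n^{m/2}|\varphi(\rho)|\le e^{o(m)}|\psi(\rho)|$. For fixed $\rho$, the quantities $n^{m/2}\varphi(\rho)$ and $\psi(\rho)$ agree up to a factor $1+o(1)$ and a power of the sign character.

Apply Section 4 to $\mu^j$ with $S=n\alpha_j$. This is allowed because $m_*\le S/Q^2$. Put $E_{2,j}=\sqrt{b_j}$, and $E_{k,j}=b_j\alpha_j^{k-3}$ for $k\ge3$. By Lemma 4.1 and (5.2),
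$$|\mathrm{Ch}_k(\mu^j)|/n^k\le e^{6k/Q}E_{k,j},\qquad E_{k,j}\le\alpha_j^{k-1}.$$
Since $|J|/Q\to0$, this gives (iii). It also gives $|\psi((k))|\le2e^{o(k)}\Lambda_k$ for $k\ge3$. For $k=2$ the same bound holds by the definition of $\Lambda$.

Multiplying Proposition 4.2 over $j\in J$ gives
$$\Big|\psi(\rho)-\prod_i\psi((k_i))\Big|\le\prod_i\big(|\psi((k_i))|+\varepsilon_{k_i}\big)-\prod_i|\psi((k_i))|,\tag{5.3}$$
where
$$\varepsilon_k=e^{o(k)}n^{k/2}\theta^k\Big(\prod_J\big(E_{k,j}+\eta\alpha_j^{k-1}\big)-\prod_JE_{k,j}\Big),\qquad\eta=\tilde O\big(\sqrt{l/n}\big).$$
Expand $\varepsilon_k$ in powers of $\eta$, and leave aside the factor $e^{o(k)}$.

- For $k=2$, the linear terms total at most $|J|\eta\,n^{0.215}\cdot n^{1/4}B^{1/2}$, by (5.2).
- For $k\ge3$, the linear terms total at most $|J|\eta\,n^{0.43}Bx^{(k-3)/2}$.
- The higher terms total at most $(|J|\eta)^2\sqrt n\,x^{(k-1)/2}$. Since $l\le n^{0.73}$, we have $\eta^2\sqrt n=\tilde O(n^{-0.135}\sqrt l)$.

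Hence $\varepsilon_k\le e^{o(k)}n^{-0.03}\sqrt l\,\Lambda_k$, and (5.3) gives (i) and (ii).

For (iv), in Case A and for fixed odd $k$, Lemma 4.1 gives $\mathrm{Ch}_k(\mu^j)\ge L(\mu^j)^k(1-\tilde O(n^{-0.16}))$. Multiplying over $J$ gives the bound on $v_k$. In Case B, two of the $\alpha_j$ equal $n^{-0.26}$, so $x\le n^{-0.04}$. Thus $x^{3/2}=O(1+|v_3|)$ in both cases.

It remains to bound $B$. Suppose $b_j=q_3(\mu^j)$ for every $j\in J$. Then $r_3(\mu^j)=b_j(1+\tilde O(n^{-0.05}))$ by Lemma 4.1, so $B=O(|v_3|)$. Otherwise some $b_j$ equals $n^{-0.95}$. That entry is compact, so there is a second compact entry, whose $b$ is at most $n^{-0.56}$. Then $B\le n^{1.5-0.95-0.56}<1$. ∎

### 5.2 The tail of the eigenfunction expansion

**Lemma 5.2 (Geometric tails).** *For each $A\ge2$ there are $y<1$ and $C_A$ with the following property. If $n$ is large, $\Lambda\le A$ and $x\le1-1/A$, then $\sum_\rho y^{-m}c_\rho^2\le C_A$.*

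*Proof.* Choose $y<1$ with $y^4\ge1-1/A$. Below, $C_A$ may change from line to line. We use $c_\rho^2\le n^m\varphi(\rho)^2/z_\rho$, together with the identity
$$\sum_{\rho\text{ with }l\text{ parts}}\frac1{z_\rho}\prod_iw_{k_i}=\frac1{l!}\Big(\sum_{k\ge2}\frac{w_k}k\Big)^l.$$

*Types with $m\le m_*$.* By Lemma 5.1(i),
$$n^m\varphi(\rho)^2\le\prod_iC_A(1+n^{-0.06}l)\,y^{3k_i}.$$
So these types contribute at most
$$\sum_l\frac{\big(C_A(1+n^{-0.06}l)\big)^l}{l!}\le e^{2C_A}+\sum_l\big(2eC_An^{-0.06}\big)^l,$$
which is bounded.

*Types with $m>m_*$.* Put $\tau=2Q^4/\sqrt{m_*}$. Since $Q^2/\sqrt m\le\alpha_j$, the factor of a $k$-cycle in Proposition 4.3 is at most $(q_2(\mu^j)+\tau)\alpha_j^{k-2}$. The exponential prefactors multiply over $J$ to $e^{o(m)}$. With (5.1), this gives
$$n^m\varphi(\rho)^2\le\prod_iC_AW^2y^{3k_i},\qquad W=n\theta^2\prod_J\big(q_2(\mu^j)+\tau\big).$$
So these types contribute at most $y^{m_*}\exp(C_AW^2)$, and it suffices to show that $W^2=o(m_*)$.

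Expand $W$ in powers of $\tau$. The constant term is at most $n^{1/4}B^{1/2}$, by (5.2). The terms of degree at least two total $\tilde O(n/m_*)=\tilde O(n^{0.29})$. For the linear terms:

- In Case A, every $b_j\ge\frac12n^{-0.84}$. They total $\tilde O(n^{1/4+0.42}\tau)=\tilde O(n^{0.315})$.
- In Case B, each retains a compact entry, for which $q_2\le n^{-0.28}$. They total $\tilde O(n^{0.72}\tau)=\tilde O(n^{0.355})$.

Thus $W^2$ is $\tilde O(n^{0.63})$ in Case A and $\tilde O(n^{0.71})$ in Case B. In each case this is $o(m_*)$. ∎

### 5.3 Gaussian shift or detection

For $N\ge3$, let $\Gamma_N$ be the sum of $1/k$ over odd $k\in[3,N]$. Let $\mathcal A_N$ be the set of sequences $(y_k)_{k\ge2}$ such that
$$|y_2|+|y_3|>N\qquad\text{or}\qquad\sum_{k\in[3,N]\text{ odd}}\frac{y_k}{\sqrt k}>\frac{\Gamma_N}2.$$
Both $\xi$, and $X=(X_k)$ under $\pi$, have orthonormal coordinates. By Chebyshev's inequality, each lies in $\mathcal A_N$ with probability at most $4/N^2+4/\Gamma_N$.

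**Proposition 5.3 (Dichotomy).** *Take a sequence of admissible tuples with $n\to\infty$, along which each $v_k$ tends to a limit $w_k\in[-\infty,\infty]$.*

(i) *If $\|w\|<\infty$, then $(c_\rho)$ converges in $\ell^2$ to $\big(\prod_kw_k^{l_k}/\sqrt{l_k!}\big)_\rho$. In particular $v\to w$ in $\ell^2$.*

(ii) *If $\|w\|=\infty$, then $\pi_{\boldsymbol\mu}(X\notin\mathcal A_N)$ and $\mathbb P(\xi+v\notin\mathcal A_N)$ both have upper limit at most $4/\Gamma_N$.*

(iii) *If $w_2=w_3=0$, then $w=0$.*

*Proof.* We may pass to subsequences. Suppose first that the tuples are short, and that $x$ and $\Lambda$ converge in $[0,\infty]$.

By Lemma 5.1(i) and (iv), $\|w\|<\infty$ exactly when $\lim\Lambda<\infty$ and $\lim x<1$. In that case Lemma 5.1(ii) gives the limit of each $c_\rho$, and Lemma 5.2 upgrades this to convergence in $\ell^2$. This proves (i).

If $w_2=w_3=0$, then $\Lambda$ is bounded and $x\to0$, by Lemma 5.1(iv). Lemma 5.1(i) then gives $w_k=0$ for $k\ge4$. This proves (iii).

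For (ii), note that $X_k$ has mean $v_k$ under $\pi_{\boldsymbol\mu}$. We claim that for fixed $k$ and $k'$,
$$\operatorname{Cov}(X_k,X_{k'})=\delta_{kk'}+o(\Lambda^{k+k'}).\tag{5.4}$$
Class sums act as scalars on irreducibles. So the mean of $X_kX_{k'}$ is $(N_{(k)}N_{(k')})^{-1/2}\sum\varphi(\sigma\sigma')$, summed over $k$-cycles $\sigma$ and $k'$-cycles $\sigma'$. There are three kinds of pairs.

- Disjoint pairs contribute $v_kv_{k'}+o(\Lambda^{k+k'})$, by Lemma 5.1(ii).
- Pairs with $\sigma'=\sigma^{-1}$ contribute $\delta_{kk'}$.
- There are $O(n^{k+k'-i})$ other pairs sharing $i\ge1$ points. Their product moves every unshared point. It also moves some shared point, since otherwise the shared points would be invariant under both cycles and $\sigma'=\sigma^{-1}$. So Lemma 5.1(i) gives $\varphi(\sigma\sigma')=O\big((\Lambda/\sqrt n)^{k+k'-2i+1}\big)$, and these pairs contribute $O(\Lambda^{k+k'}/\sqrt n)$.

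This proves (5.4).

If $\Lambda\to\infty$, then by Lemma 5.1(iv), $|v_k|$ is at least a constant times $\Lambda^k$ for $k=2$ or $k=3$. By (5.4), $|X_2|+|X_3|\to\infty$ in probability. Otherwise $\Lambda$ is bounded and $\lim x\ge1$, so we are in Case A. The sum defining $\mathcal A_N$ then has mean at least $\Gamma_N-o(1)$ and variance $\Gamma_N+o(1)$, and Chebyshev's inequality applies. The same argument works for $\xi+v$, which proves (ii).

Now suppose the tuples are not short. Start from two compact entries, if there are any, and add other entries one at a time. As $L/n\ge n^{-1/2}$, we reach an admissible subtuple with $\prod(L/n)\in[n^{-6},n^{-5}]$. For this subtuple,
$$\theta\prod_J\alpha_j\le\prod_j\big(L(\mu^j)/n\big)^{1/2}\le n^{-5/2},$$
so $x\le n^{-4}$. By Lemma 5.1(iii), each of its $v_k$ tends to $0$. By the short case, $\sum_{\rho\ne\emptyset}c_\rho^2\to0$. Restoring the other entries can only decrease each $|c_\rho|$. So $w=0$ and all three statements hold. ∎

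*Proof of Theorem 3.2.* Take any sequence of random admissible tuples with $n\to\infty$. It suffices to prove (i) along a subsequence. The space $[-\infty,\infty]^{\mathbb N}$ is compact and metrisable. By Skorokhod's theorem, we may therefore place a subsequence of the tuples on one probability space so that $v\to w$ coordinatewise, almost surely.

Let $\Omega_0$ be the event $\|w\|<\infty$. Below, $\mathbb E$ averages over the tuples only. We show that both distances in (i) tend to
$$\mathbb E_\xi\Big(1-\mathbb E\big[e^{\langle w,\xi\rangle-\|w\|^2/2};\,\Omega_0\big]\Big)_+.\tag{5.5}$$

The first distance is $\int(1-G_0-G_1)_+\,d\pi$, where
$$G_0=\mathbb E[\pi_{\boldsymbol\mu}/\pi;\,\Omega_0],\qquad G_1=\mathbb E[\pi_{\boldsymbol\mu}/\pi;\,\Omega_0^c].$$
Dropping $G_1$ changes it by at most
$$\int\min(G_1,1)\,d\pi\le\pi(X\in\mathcal A_N)+\mathbb E\big[\pi_{\boldsymbol\mu}(X\notin\mathcal A_N);\,\Omega_0^c\big].$$
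By Proposition 5.3(ii) and Fatou's lemma, the upper limit of this is at most $4/N^2+8/\Gamma_N$. Since $N$ is arbitrary, it tends to $0$.

Next, fix $\varepsilon>0$. By Egorov's theorem, we can remove from $\Omega_0$ an event of probability at most $\varepsilon$ so that, on the remainder $\Omega_1$, the norm $\|w\|$ is bounded and the convergence in Proposition 5.3(i) is uniform. This changes $G_0$ by at most $\varepsilon$ in $L^1(\pi)$.

The coefficients of $\mathbb E[\pi_{\boldsymbol\mu}/\pi;\Omega_1]$ in the orthonormal basis $Y_\rho$ now converge in $\ell^2$. By Kerov's theorem and (2.2), this function converges in law under $\pi$ to $\mathbb E[e^{\langle w,\xi\rangle-\|w\|^2/2};\Omega_1]$. The map $y\mapsto(1-y)_+$ is bounded and 1-Lipschitz on $[0,\infty)$. Letting $\varepsilon\to0$ shows that the first distance tends to (5.5).

For the Gaussian distance, the part from $\Omega_0^c$ is discarded by the same test. On $\Omega_0$ we have $v\to w$ in $\ell^2$, so the densities $e^{\langle v,\xi\rangle-\|v\|^2/2}$ converge in $L^1$. Hence this distance also tends to (5.5), which proves (i).

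When $w$ is constant, (5.5) equals $2\Phi(\|w\|/2)-1$. This proves (ii). ∎

## 6 Restriction-then-Induction

We return to the chain driven by $m\Delta_D$, for a composition $D=(d_1,d_2,\dots)$ of $n$ with largest part $\alpha n$. This chain tensors with the permutation representation on colourings of $\{1,\dots,n\}$ with class sizes $d_i$. The character ratio $\varphi_D(\sigma)$ is the probability that $\sigma$ preserves a random colouring. So
$$\varphi_D((k))=\sum_i\frac{(d_i)_k}{(n)_k}.$$
Put $\bar v_k=\sqrt{(n)_k/k}\ \varphi_D((k))^t$.

**Theorem 6.1 (Profile of restriction-then-induction).** *Uniformly over all $t$ and all $D$ with $\alpha n\ge n^{0.72}$,*
$$\mathrm{TV}(t)=2\Phi(\|\bar v\|/2)-1+o(1).$$
*Uniformly over all other $D$, we have $\mathrm{TV}(4)=o(1)$.*

For $D=(1,n-1)$ and $t=\frac12n\log n+cn$, we have $\bar v_k^2\le e^{-2ck}/k$, with asymptotic equality for each fixed $k$. This gives Example 1.2.

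*Proof.* Suppose $\alpha n\ge n^{0.72}$. Put $\bar x=n\alpha^{2t}$. From $\varphi_D((k+1))\le\alpha\,\varphi_D((k))$ and $\varphi_D((2))\le\alpha$ we get
$$\bar v_k^2\le\bar v_2^2\,\bar x^{k-2}\le n\,\bar x^{k-1}.\tag{6.1}$$
So $\|\bar v\|\to0$ once $t(1-\alpha)\ge2\log n$. Both $\mathrm{TV}(t)$ and $\|\bar v\|$ are non-increasing in $t$, so we may assume $t(1-\alpha)\le3\log n$.

The chain is a mixture of the $K_\mu$, and every $\mu$ that occurs has $\mu_1\ge\alpha n$. So Theorem 3.2 applies, with independent entries, and $\mathbb Ev_k=\bar v_k$. We show that $v_k$ concentrates for each fixed $k$.

Fix a colouring, and let $\sigma,\sigma'$ be independent uniform $k$-cycles. Then $\mathbb E\,r_k(\mu)^2$ is the probability that $\sigma\sigma'$ preserves the colouring. On that event, $\sigma$ and $\sigma'^{-1}$ change the colour at the same set of $i$ points, where $i=0$ or $i\ge2$. The case $i=0$ has probability $\varphi_D((k))^2$.

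If $i\ge2$, these points cut each cycle into $i$ monochromatic arcs, and some arc lies outside the largest colour class. So there are $O((1-\alpha)n^i(\alpha n)^{k-i})$ choices of $\sigma$, and then $O((\alpha n)^{k-i})$ choices of $\sigma'$. The probability is $O((1-\alpha)\alpha^{2k}(n\alpha^2)^{-i})$. On the other hand,
$$\varphi_D((k))\ge\alpha^k\Big(1-O\Big(\frac{1-\alpha}{\alpha n}\Big)\Big).\tag{6.2}$$
Therefore $\mathbb Ev_k^2/\bar v_k^2\le\big(1+O((1-\alpha)n^{-0.88})\big)^t\to1$, and $v_k/\bar v_k\to1$ in probability.

Pass to a subsequence along which $\bar x$ converges in $[0,\infty]$ and each $\bar v_k$ tends to some $w_k\in[0,\infty]$. By Theorem 3.2(ii), $\mathrm{TV}(t)\to2\Phi(\|w\|/2)-1$. It remains to check that $\|\bar v\|\to\|w\|$. If $\|w\|=\infty$, this is Fatou's lemma. If $\|w\|<\infty$, then (6.2) gives $w_k^2\ge(\lim\bar x)^k/k$, so $\lim\bar x<1$. Now (6.1) gives dominated convergence.

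Finally, suppose $\alpha<n^{-0.28}$. Since $(n)_m\ge(n/e)^m$, we have $\varphi_D(\rho)\le e^m\alpha^{m-l}\le(e^2\alpha)^{m-l}$. By (2.1) and the Cauchy–Schwarz inequality,
$$4\,\mathrm{TV}(4)^2\le\sum_{\sigma\ne\mathrm{id}}\varphi_D(\sigma)^8\le\prod_{i<n}\big(1+i(e^2\alpha)^8\big)-1\to0.\qquad∎$$
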